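\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Leb}{\operatorname{Leb}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Full Symplectic Fillings by Thin Toric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that volume is the only obstruction to symplectically embedding a sufficiently thin four-dimensional toric domain whose defining function decreases at a definite rate. No convexity, concavity or regularity is required of the source. The target can be any compact connected symplectic four-manifold with smooth boundary, or any convex toric domain. This extends ellipsoid embedding stability to a class which includes every dynamically convex toric domain, and every convex toric domain whose defining function has nonzero initial slope. The proof embeds the source, with no loss of volume, into a concave toric domain. It combines a lossless form of multiple folding with a fixed point argument for a continuous bin packing problem. As an application, all these domains have packing stability.
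\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A symplectic embedding preserves volume, and a central question of the subject is when there is no other constraint. In dimension four, toric domains are the main testing ground for this question.

For concave sources the answer is well understood. McDuff \cite{McD} for ellipsoids, and Cristofaro-Gardiner \cite{CG} in general, showed that ECH capacities decide when a concave toric domain embeds into a convex one. When the source is thin, every obstruction except volume disappears. McDuff and Schlenk \cite{MS} proved that $E(1,b)$ fully fills the ball for $b\geq 8\frac1{36}$. After work of Biran \cite{Biran}, Opshtein \cite{Op}, Buse and Hind \cite{BH}, and Buse, Hind and Opshtein \cite{BHO}, Edtmair \cite{Edt} proved that every sufficiently thin ellipsoid fully fills any given compact connected symplectic four-manifold with smooth boundary.

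For sources that are not concave, most known results are obstructions. Hind and Lisi \cite{HL} showed that ECH capacities are not sharp for polydisks. Hutchings \cite{Beyond} found finer obstructions for convex toric domains, which were developed in \cite{CN,Coyne}. Miranda, Salom\~ao and Trejos \cite{MST} extended them to concave targets and to semi-weakly convex sources. Cristofaro-Gardiner, Magill and McDuff \cite{CMM} found generalized convex toric domains of which no number of copies can fully fill a ball. On the constructive side, multiple folding \cite{Schlenk} fills almost all of the target when the source is thin, but it wastes some volume at every fold. The reduction to ball packings, which gives exact results for concave sources, is not available; see the discussion of polydisks in \cite{LMS}. To our knowledge, full fillings of the ball by a single non-concave toric domain were known only for special shapes, such as those arising from almost toric fibrations.

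In this paper we solve the embedding problem for all thin toric domains whose defining function decreases at a definite rate. Suppose that the moment region has width $a$ and height $b$, and that its upper boundary has slope at most $-\kappa b/a$ everywhere. Theorem~\ref{thm:main} states that if
\[
b/a\geq C(M)\,\kappa^{-12},
\]
then the domain embeds into the interior of $M$ exactly when it has smaller volume. The boundary may have corners and jumps, and it need not be convex or concave. For a convex toric domain the slope condition only concerns the first derivative at one point. Thus, for these sources, none of the obstructions of \cite{Beyond,MST} improves on the volume bound.

There are two difficulties. The first is that folds waste volume. We arrange the folds along a spiral which fills a ball exactly, and we pay for this ball with the slope of the source. The second is that the folded pieces must fit together exactly, although their shape is arbitrary. This is a bin packing problem for a continuum of items. We solve it with a bounded number of pieces by Schauder's theorem. Together these steps embed the source into a concave toric domain of the same volume. They use no pseudoholomorphic curves. The passage to a general target then uses the theorems of \cite{CG} and \cite{Edt}, which are stated in Section~\ref{sec:toric}.

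Several ingredients have precedents. The use of nested planar disks goes back to Traynor \cite{Traynor} and Schlenk \cite{Schlenk}. The spiral is a version of the standard full filling of $B(N)$ by $E(1,N^2)$; compare \cite{Traynor,Schlenk,Op}. Cutting a domain into subgraphs of Hamiltonians and joining them through sets of negligible volume is central to \cite{Edt}. Moving pieces by a cyclic permutation of disks is in the spirit of Sikorav's trick \cite{Sikorav}. Exact bin packing of probability distributions is studied in \cite{RT}, although we use no result from that work.

As applications, we show that the ball embedding function of each such shape eventually equals the volume bound, and we prove Schlenk's packing stability conjecture for these sources. Our method does not apply to polydisks or, more generally, to domains whose defining function has zero initial slope. We have not tried to optimize the constants.

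Section~\ref{sec:toric} introduces profiles and recalls the results we quote. The main theorems and their applications are in Section~\ref{sec:main}. Section~\ref{sec:planar} collects facts about area preserving maps. The spiral is constructed in Section~\ref{sec:spiral}, and the packing problem is solved in Section~\ref{sec:fixed}. Section~\ref{sec:proofs} contains the proofs of the main theorems.

\section{Toric Domains}\label{sec:toric}

We give $\C^2$ its standard symplectic form. For $\Omega\subset\R^2_{\geq0}$ we write
\[
X_\Omega=\{(z_1,z_2)\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\},
\]
so that $\vol(X_\Omega)=\area(\Omega)$. For $\lambda>0$ we set $\lambda X_\Omega=X_{\lambda\Omega}$. We denote by $D(a)\subset\C$ the open round disk of area $a$ centered at the origin. A symplectic embedding of a compact set means a symplectic embedding of a neighborhood of it. We say that $X$ \emph{fully fills} $M$ if $\lambda X$ embeds symplectically into $\inte M$ whenever $\vol(\lambda X)<\vol(M)$.

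\subsection{Profiles and examples}

\begin{defi}[Profiles]
A {\bf profile} is a nonincreasing, right-continuous function $F:[0,\infty)\to[0,\infty)$ with bounded support. Its {\bf width} is the length of $\{F>0\}$, and its {\bf height} is $F(0)$. We set
\[
U_F=\{(z_1,z_2):\pi|z_2|^2<F(\pi|z_1|^2)\},\qquad X_F=\overline{U_F}.
\]
We denote by $\mu_F$ the finite measure on $(0,\infty)$ with $F(x)=\mu_F((x,\infty))$.
\end{defi}

The set $U_F$ is open, $\vol(X_F)=\int F$, and $X_F\subset\lambda U_F$ for every $\lambda>1$. The domain $X_F$ is \emph{convex} if $F$ is concave on $\{F>0\}$, and \emph{concave} if $F$ is convex on $[0,\infty)$. We write
\[
\Delta_a(x)=\max\{a-x,0\}
\]
for the profile of the ball $B(a)$. Lebesgue measure on an interval $I$ is denoted by $\Leb_I$, and $\Leb=\Leb_{[0,1]}$.

\begin{defi}[Twisted profiles]
Let $0<\kappa\leq1$. A nonzero profile $F$ of width $a$ and height $b$ is {\bf $\kappa$-twisted} if
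\[
F(x)-F(x')\geq\kappa\,\frac ba\,(x'-x)\qquad\text{for all }0\leq x<x'\leq a.
\]
Equivalently, $\mu_F\geq\kappa\frac ba\Leb_{[0,a]}$. It is {\bf twisted} if it is $\kappa$-twisted for some $\kappa$.
\end{defi}

The condition is unchanged when the two coordinates of the moment plane are rescaled independently. The following examples are twisted.

\begin{enumerate}
\item Ellipsoids, with $\kappa=1$.
\item Convex toric domains with $F'(0)<0$, with $\kappa=a|F'(0)|/b$. This includes the convex hull of $(0,0),(a,0),(c,d),(0,b)$ whenever $0<c\leq a$ and $0\le d<b$.
\item Domains defined by a $C^1$ function with negative derivative on $[0,a]$. This includes all dynamically convex toric domains; see \cite{GHR}.
\item The sum of a twisted profile and an arbitrary profile of the same or smaller width.
\end{enumerate}

\subsection{Sums of profiles}

The ordinary sum of profiles stacks their moment regions vertically. We also need to stack them horizontally. For $y>0$, let $w_F(y)$ be the length of the interval $\{F\geq y\}$. The function $w_F$ is nonincreasing and left-continuous, and it determines $F$.

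\begin{defi}[Horizontal sum]
The {\bf horizontal sum} $G=F_1\boxplus\cdots\boxplus F_k$ is the profile with $w_G=w_{F_1}+\cdots+w_{F_k}$.
\end{defi}

Widths and areas are additive under $\boxplus$, and $\boxplus$ commutes with multiplication by positive constants.

Let $q:[0,1]\to[0,\infty)$ be continuous, nondecreasing, and positive on $(0,1]$, and let $t>0$. We denote by $[t,q]$ the profile whose measure is $t\,q_*\Leb$. Then $w_{[t,q]}(y)=q(1-y/t)$ for $0<y\leq t$, and $w_{[t,q]}(y)=0$ for $y>t$. Hence
\begin{equation}\label{eq:quantile}
[t,q_1]\boxplus\cdots\boxplus[t,q_k]=[t,q_1+\cdots+q_k].
\end{equation}

\subsection{ECH capacities and thin concave domains}

We quote four results. In the first two, $c_k$ denotes the $k$-th ECH capacity.

\begin{thm}[{\cite[Theorem 1.4]{CCFHR}}]\label{thm:weights}
Let $X_\Omega$ be a concave toric domain such that $\Omega$ is a polygon with rational vertices. The weight decomposition tiles $\Omega$ by finitely many triangles, which are integral affine images of the moment triangles of balls $B(a_i)$, and
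\[
c_k(X_\Omega)=\max\Big\{\sum_i d_ia_i:\ d_i\in\Z_{\geq0},\ \sum_i d_i(d_i+1)\leq2k\Big\}.
\]
\end{thm}

For planar convex sets, define the mixed area $\ell_\Omega(P)=\area(\Omega+P)-\area(\Omega)-\area(P)$. When $P$ is bounded by a convex integral path and the axes, this is the $\Omega$-action of that path.

\begin{thm}[{\cite[Proposition 5.6]{Beyond}}]\label{thm:convexcap}
If $X_\Omega$ is a convex toric domain, then $c_k(X_\Omega)$ is the minimum of $\ell_\Omega(P)$ over the regions $P$ which are bounded by a convex integral path and the axes, and which contain exactly $k+1$ lattice points.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{CG}}]\label{thm:CG}
Let $X$ be a concave and $X'$ a convex toric domain. Then $\inte X$ embeds symplectically into $\inte X'$ if and only if $c_k(X)\leq c_k(X')$ for all $k$.
\end{thm}

\begin{thm}[{\cite[Section 1.2]{Edt}}]\label{thm:Edt}
Let $M$ be a compact connected symplectic four-manifold with smooth, possibly empty, boundary. Then $E(1,q)$ fully fills $M$ for all sufficiently large $q$.
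\end{thm}

The next lemma is a form of the strong packing stability of \cite{BHO}. We include the proof to obtain a bound that holds for every convex target.

\begin{lem}\label{lem:thin}
Let $X_\Omega$ be a convex toric domain whose intercepts with the two axes are $\alpha\leq\beta$. Let $T$ be a piecewise linear convex profile of width less than $\delta:=\alpha^2/(6\beta)$, with $\vol(X_T)<\vol(X_\Omega)$. Then $X_T$ embeds symplectically into $\inte X_\Omega$.
\end{lem}

\begin{proof}
Set $V=\vol(X_\Omega)$, so that $2V\geq\alpha\beta$. The profile $T$ is a finite positive combination of profiles $\Delta_a$. Increasing the parameters slightly, we find a rational concave toric domain $X$ with $X_T\subset\inte X$, of width at most $\delta$ and volume at most $V$. Its weights satisfy $\sum a_i^2\leq2V$. They also satisfy $a_i\leq\delta$, because the $i$-th triangle has horizontal extent at least $a_i$.

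Fix $k\geq1$ and write $c=c_k(X)=\sum d_ia_i$ as in Theorem~\ref{thm:weights}. Then $\sum d_i\geq c/\delta$, and the Cauchy--Schwarz inequality gives $c^2\leq2V\sum d_i^2\leq2V(2k-c/\delta)$. Since $2V/\delta\geq6\beta^2/\alpha$, we obtain
\begin{equation}\label{eq:upper}
c^2+\frac{6\beta^2}{\alpha}\,c\leq4Vk.
\end{equation}

Write $c'=c_k(X_\Omega)=\ell_\Omega(P)$ as in Theorem~\ref{thm:convexcap}. The polygon $P'=P+[0,1]^2$ contains $k+1$ unit squares with disjoint interiors, and $\ell_\Omega(P')=c'+\alpha+\beta$. Minkowski's inequality $\ell_\Omega(P')^2\geq4V\area(P')$ gives $(c'+\alpha+\beta)^2\geq4V(k+1)$. Also $c'\geq\alpha$, because $B(\alpha)\subset X_\Omega$. Therefore
\[
4Vk\leq c'^2+2(\alpha+\beta)c'+\alpha^2+\beta^2\leq c'^2+\frac{6\beta^2}{\alpha}\,c'.
\]
Comparison with \eqref{eq:upper} shows that $c\leq c'$. Now apply Theorem~\ref{thm:CG}.
\end{proof}

\section{Main results}\label{sec:main}

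Throughout this section, $M$ is either a compact connected symplectic four-manifold with smooth, possibly empty, boundary, or a convex toric domain.

\begin{thm}[Thin into arbitrary]\label{thm:main}
There is a constant $C(M)$ with the following property. Let $F$ be a $\kappa$-twisted profile of width $a$ and height $b$, with
\[
b/a\geq C(M)\,\kappa^{-12}.
\]
Then $X_F$ embeds symplectically into $\inte M$ if and only if $\vol(X_F)<\vol(M)$. If $M$ is a ball, one can take $C(M)=300^{12}$.
\end{thm}

The main step is a volume filling embedding into a concave toric domain whose width is not much larger than that of the source.

\begin{thm}[Thin into concave]\label{thm:concave}
Let $F$ be a $\kappa$-twisted profile of width $a$ and height $b$, with $b/a\geq(300/\kappa)^{12}$. Then there is a piecewise linear convex profile $T$ such that:
\begin{enumerate}
\item[(i)] $\vol(X_T)=\vol(X_F)$;
\item[(ii)] $T$ has width at most $(300/\kappa)^2a$;
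\item[(iii)] $X_F$ embeds symplectically into $\lambda U_T$ for every $\lambda>1$.
\end{enumerate}
\end{thm}

This in turn rests on a general construction, which converts vertical sums into horizontal sums.

\begin{thm}[Lossless folding]\label{thm:folding}
Let $r\geq1$ and $N\geq2$ be integers. Let $F_{ij}$, for $1\leq i\leq r$ and $1\leq j\leq N-1$, be profiles of width at most $1$, possibly zero. Set $G_i=F_{i1}\boxplus\cdots\boxplus F_{i,N-1}$ and
\[
F=\sum_{i,j}F_{ij}+rN^2\Delta_1,\qquad T=\sum_iG_i+r\Delta_N.
\]
Then $\vol(X_F)=\vol(X_T)$, and $X_F$ embeds symplectically into $\lambda U_T$ for every $\lambda>1$.
\end{thm}

The three theorems are proved in Section~\ref{sec:proofs}.

\subsection{Applications}

We begin with the analogue, for an arbitrary twisted shape, of the stabilization of the McDuff--Schlenk function \cite{MS}.

\begin{cor}
Let $F$ be twisted. Then $X_{tF}$ fully fills $M$ for all sufficiently large $t$. In particular,
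\[
\inf\{c:X_{tF}\text{ embeds symplectically into }B(c)\}=\Big(2t\int F\Big)^{1/2}
\]
for all sufficiently large $t$.
\end{cor}

\begin{proof}
Replacing $F$ by $tF$ preserves $\kappa$ and multiplies $b/a$ by $t$. Rescaling the domain changes neither quantity. Apply Theorem~\ref{thm:main}.
\end{proof}

For convex toric domains, the hypothesis involves only three numbers.

\begin{cor}
A convex toric domain $X_F$ of width $a$ and height $b$ fully fills $M$ whenever
\[
|F'(0)|\geq C(M)^{1/12}\,(b/a)^{11/12}.
\]
\end{cor}

\begin{proof}
By concavity, $F$ is $\kappa$-twisted with $\kappa=a|F'(0)|/b$. The displayed inequality is equivalent to $b/a\geq C(M)\kappa^{-12}$.
\end{proof}

We turn to disconnected sources. A domain has \emph{packing stability} in $M$ if the disjoint union of $k$ copies of it fully fills $M$ for all large $k$. Schlenk conjectured that every bounded domain has this property. The conjecture fails in general; see \cite[Section 1.1]{CMM}.

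\begin{cor}
Let $F_1,\dots,F_k$ be profiles whose sum $F$ satisfies the hypotheses of Theorem~\ref{thm:main}. Then $X_{F_1}\sqcup\cdots\sqcup X_{F_k}$ fully fills $M$. In particular, $X_G$ has packing stability in $M$ for every twisted profile $G$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to embed any compact sets $K_i\subset U_{F_i}$ disjointly into $U_F$. As in Step~1 of the proof of Theorem~\ref{thm:folding}, there are $x_1<\cdots<x_p$ with $F(x_p)>0$, and $\theta<1$, such that
\[
K_i\subset\bigcup_l D(x_l)\times D(\theta F_i(x_l))\qquad\text{for all }i.
\]
Lemma~\ref{lem:nested} gives disjoint embeddings of $k$ disks into $\C$ such that the $i$-th sends $D(\theta F_i(x_l))$ into $D(F(x_l))$ for every $l$. Their products with the identity of the first factor are the required embeddings. For the last assertion take $F=kG$.
\end{proof}

\begin{rem}
Monotonicity cannot be replaced by the semi-weak convexity of \cite{MST}. The region under the graph of $1+Lx(1-x)$, $0\leq x\leq1$, has affine perimeter $3$ for every $L>0$. The moment triangle of the ball of the same volume has affine perimeter $3\sqrt{2+L/3}$. By \cite[Theorem 1.1.1]{CMM}, this domain does not fully fill the ball, however large $L$ is.
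\end{rem}

\section{Area preserving embeddings}\label{sec:planar}

In this section, surfaces have no boundary and carry an area form. A \emph{system of disks} is a finite, possibly empty, disjoint union of smooth closed disks in a surface. The following fact is a standard consequence of the disk theorem and Moser's argument \cite{Moser}. Its last assertion also uses Smale's theorem \cite{Smale}.

\begin{lem}\label{lem:disks}
Let $E$ be a system of disks and let $R$ be a connected surface with $\area(E)<\area(R)$. Then $E$ embeds symplectically into $R$. Any two such embeddings differ by a compactly supported symplectomorphism of $R$. If $R$ is an open disk, this symplectomorphism is generated by a compactly supported Hamiltonian.
\end{lem}

\begin{lem}\label{lem:nested}
Let $E_1\subset\cdots\subset E_p$ be systems of disks. Let $R_1\subset\cdots\subset R_p$ be connected open subsets of a surface, with $\area(E_l)<\area(R_l)$. Then there is a symplectic embedding of $E_p$ which maps $E_l$ into $R_l$ for every $l$.
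\end{lem}

\begin{proof}
Suppose that the embedding $\varphi$ has been constructed on $E_l$. Choose any symplectic embedding $\psi:E_{l+1}\to R_{l+1}$. By Lemma~\ref{lem:disks}, there is a symplectomorphism $g$ of $R_{l+1}$ with $g\psi=\varphi$ on $E_l$. Then $g\psi$ extends $\varphi$ to $E_{l+1}$.
\end{proof}

\begin{lem}\label{lem:fibers}
Let $T$ be a profile, and let $N,\eta>0$. Let $P(x)\subset\C$, $0\leq x<N$, be a decreasing family of compact connected sets with connected complements and with $\area P(x)\leq T(x)+\eta$. Then there is a symplectic embedding of $P(0)$ into $\C$ which maps $P(x)$ into $D(T(x)+3\eta)$ for every $x$.
\end{lem}

\begin{proof}
Since $T$ is bounded, monotone and right-continuous, there are $0=y_0<\cdots<y_q=N$ such that $T(y_l)\leq T(x)+\eta$ for $x\in[y_l,y_{l+1})$. By the Riemann mapping theorem, each $P(y_l)$ has a basis of neighborhoods consisting of smooth closed disks. We can therefore choose such neighborhoods $E_0\supset\cdots\supset E_{q-1}$ successively, with $\area(E_l)<T(y_l)+2\eta$. Apply Lemma~\ref{lem:nested} with the targets $D(T(y_l)+2\eta)$.
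\end{proof}

\section{Spirals and collars}\label{sec:spiral}

We now construct the embedding which produces one summand $G_i+\Delta_N$ in Theorem~\ref{thm:folding}. A strip winds $N$ times around the second coordinate plane and fills a copy of $B(N)$. On each turn it lies over a different sector of $D(N)$, and a piece of the source is attached to it there. The boundary flow of the ball is periodic. This allows us to move the $N$ attaching disks to arbitrary positions, inside an arbitrarily thin collar.

Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. On the first factor we use $z=\sqrt{x/\pi}\,e(\theta)$, and on the second we use $z_2=\sqrt{s/\pi}\,e(t)$. The symplectic form is then $dx\wedge d\theta+ds\wedge dt$. Fix a smooth nondecreasing function $\tau:\R\to\R$ with
\[
\tau(t+1)=\tau(t)+1,\qquad \tau=0\ \text{ on }[-\tfrac14,\tfrac14].
\]
Fix also the following data:
\begin{itemize}
\item an integer $N\geq2$ and a number $\varepsilon>0$;
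\item numbers $0<x_1<\cdots<x_p<1$ and closed round disks $D_1\subset\cdots\subset D_p$ with $\area(D_l)<x_l$;
\item a symplectic embedding $\iota_0:D_p\to D(N)\setminus\overline{D(N-1)}$.
\end{itemize}
Let $S=\{(s,t):s\in\R,\ -\frac12<t<N-\frac12\}$.

\begin{prop}\label{prop:spiral}
Let $F_1,\dots,F_{N-1}$ be profiles of width at most $1$, and let $G=F_1\boxplus\cdots\boxplus F_{N-1}$. For $0\leq x<N$ and $t\in\R/\Z$, set
\begin{equation}\label{eq:h}
h(x,t)=3\varepsilon+(N-x)\tau'(t)+2G(x)\mathbf 1_{[-1/4,1/4]}(t).
\end{equation}
There are connected open sets $R_1\supset\cdots\supset R_p$ in $S\cap\{s<\sup h\}$ and a symplectic embedding
\[
\phi:\inte D_p\times S\longrightarrow D(N)\times\R\times\R/\Z
\]
such that:
\begin{enumerate}
\item[(i)] $\area(R_l)>N^2(1-x_l)+\sum_jF_j(x_l)$;
\item[(ii)] $\phi$ maps $\inte D_l\times R_l$ into $\{(z,s,t):0<s<h(\pi|z|^2,t)\}$;
\item[(iii)] $\phi(z,s,t)=(\iota_0(z),s,t)$ whenever $|t|<\frac14$ and $s>2\varepsilon$;
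\item[(iv)] every $R_l$ contains $\{0<s<3\varepsilon,\ |t|<\frac14\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1: Two configurations of disks.}
Let $Q$ be the open sector $0<\theta<1/N$ of $D(N)$. The set $Q\cap D(Nx_l)$ has area $x_l$. By Lemma~\ref{lem:nested}, there is a symplectic embedding $\jmath:D_p\to Q$ with
\begin{equation}\label{eq:sector}
\pi|\jmath(z)|^2<Nx_l\qquad\text{for }z\in D_l.
\end{equation}
The maps $\jmath_j=e(j/N)\jmath$, $0\leq j<N$, have disjoint images.

We claim that there are also symplectic embeddings $\iota_1,\dots,\iota_{N-1}:D_p\to D(N-1)$ with disjoint images, such that
\begin{equation}\label{eq:heights}
G(\pi|\iota_j(z)|^2)\geq F_j(x_l)\qquad\text{for }z\in D_l.
\end{equation}
Take $N-1$ copies of $D_p$. For $y>0$, let $E(y)$ consist, in the $j$-th copy, of the largest $D_l$ with $F_j(x_l)\geq y$, if there is one. That disk has area less than $x_l\leq w_{F_j}(y)$. Hence $\area E(y)<w_G(y)\leq N-1$ whenever $E(y)$ is nonempty. Apply Lemma~\ref{lem:nested} to the systems $E(y)$ with targets $D(w_G(y))$, where $y$ runs through the positive values $F_j(x_l)$ in decreasing order. As the last system take all $N-1$ copies of $D_p$, with target $D(N-1)$. Since $G(x)\geq y$ for $x<w_G(y)$, this proves the claim.

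The images of $\iota_0,\dots,\iota_{N-1}$ are disjoint. By Lemma~\ref{lem:disks}, there is a compactly supported Hamiltonian $k_u$, $u\in[0,1]$, on $D(N)$ whose time-one map $g$ satisfies
\[
g\circ\jmath_j=\iota_j,\qquad 0\leq j<N.
\]

\medskip\noindent
\textit{Step 2: The spiral.}
For $c\in\R$, define a diffeomorphism of $D(N)\times\R^2$ by
\[
\Phi_c(z,s,t)=\big(e(c\tau(t))z,\ s+c\tau'(t)(N-\pi|z|^2),\ t\big).
\]
It is symplectic, because
\[
dx\wedge d(\theta+c\tau)+d\big(s+c\tau'(N-x)\big)\wedge dt=dx\wedge d\theta+ds\wedge dt.
\]
Define
\[
\sigma:\inte D_p\times S\to D(N)\times\R\times\R/\Z,\qquad \sigma(z,s,t)=\Phi_{1/N}(\jmath(z),s,t),
\]
where the last coordinate is reduced modulo $\Z$. Suppose that $\sigma(z,s,t)=\sigma(z',s',t')$. Then $t-t'$ is an integer $j$ with $|j|<N$, and $e(j/N)\jmath(z)=\jmath(z')$. As $\jmath$ takes values in $Q$, we get $j=0$, and the two points coincide. Thus $\sigma$ is a symplectic embedding. Moreover,
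\begin{equation}\label{eq:turn}
\sigma(z,s,t)=(\jmath_j(z),s,t)\qquad\text{if }|t-j|<\tfrac14.
\end{equation}

\medskip\noindent
\textit{Step 3: The collar.}
Let $\chi(s)$ be a smooth function which equals $0$ for $s\leq\varepsilon$ and $1$ for $s\geq2\varepsilon$. Let $\Gamma$ be the time-one map of the Hamiltonian $\chi(s)k_u(z)$ on $D(N)\times\R\times\R/\Z$. This Hamiltonian does not depend on $t$, so $\Gamma$ preserves $s$. The map $\Gamma$ is the identity for $s\leq\varepsilon$, and it equals $g\times\mathrm{id}$ for $s\geq2\varepsilon$.

Because $e(\tau(t))$ is $1$-periodic, $\Phi_1$ descends to $D(N)\times\R\times\R/\Z$. It is the identity for $|t|\leq\frac14$. Set
\[
\Psi=\Phi_1\circ\Gamma\circ\Phi_1^{-1},\qquad \rho(z,s,t)=s-(N-\pi|z|^2)\tau'(t).
\]
Then $\Psi$ preserves $\rho$ and is the identity on $\{\rho\leq\varepsilon\}$. It equals $g\times\mathrm{id}$ on $\{|t|\leq\frac14,\ s\geq2\varepsilon\}$. Define $\phi=\Psi\circ\sigma$. By \eqref{eq:turn},
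\begin{equation}\label{eq:product}
\phi(z,s,t)=(\iota_j(z),s,t)\qquad\text{if }|t-j|<\tfrac14\text{ and }s>2\varepsilon.
\end{equation}
The case $j=0$ is (iii).

\medskip\noindent
\textit{Step 4: The regions $R_l$.}
Put $F_0=0$, and define subsets of $S$ by
\begin{align*}
A_l&=\{-(1-x_l)\tau'(t)<s<\varepsilon+(N-1)(1-x_l)\tau'(t)\},\\
B_{jl}&=\{0<s<3\varepsilon+2F_j(x_l),\ |t-j|<\tfrac14\},\qquad 0\leq j<N.
\end{align*}
Let $R_l=A_l\cup\bigcup_jB_{jl}$. These sets are open and connected, they decrease with $l$, and they satisfy (iv). They lie in $\{s<\sup h\}$ because $F_j\leq G$. The integral of $\tau'$ over $(-\frac12,N-\frac12)$ is $N$, so
\[
\area(A_l)=N\varepsilon+N^2(1-x_l).
\]
The part of $B_{jl}$ with $s>3\varepsilon$ is disjoint from $A_l$ and has area $F_j(x_l)$. This proves (i).

To prove (ii), let $z\in\inte D_l$ and put $x=\pi|\jmath(z)|^2$. By \eqref{eq:sector}, we have $(N-x)/N>1-x_l$. If $(s,t)\in A_l$, then the second coordinate of $\sigma(z,s,t)$ is
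\[
s+\tau'(t)\frac{N-x}N>0,
\]
and
\[
\rho(\sigma(z,s,t))=s-(N-1)\tau'(t)\frac{N-x}{N}<\varepsilon.
\]
So $\Psi$ fixes this point, and (ii) holds for it.

If $(s,t)\in B_{jl}$ and $s\leq2\varepsilon$, then $\rho(\phi(z,s,t))=s\in(0,2\varepsilon]$, which implies (ii). Finally, if $(s,t)\in B_{jl}$ and $s>2\varepsilon$, then (ii) follows from \eqref{eq:product} and \eqref{eq:heights}.
\end{proof}

\section{A fixed point argument for profiles}\label{sec:fixed}

To apply Theorem~\ref{thm:folding}, we must cut a profile into pieces whose horizontal sums add up to a convex function. Think of $\mu_F$ as a distribution of items, sorted by size. A horizontal sum packs items into bins, and we want the bin sizes to have a nonincreasing density. We fill most of each bin with items of nearly equal size, and we complete it with three more items. The completing items form a small measure, which must be set aside in advance. This circularity is resolved by a fixed point.

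\begin{prop}\label{prop:packing}
Let $0<\kappa\leq1$, let $m\geq144/\kappa$ be an integer, and set
\[
r=m^7+1,\qquad N=m^2+4.
\]
Let $F$ be a profile of width $1$ with $F(0)\leq1$ and $\mu_F\geq\kappa\Leb$. Then there are profiles $F_{ij}$ of width at most $1$, for $1\leq i\leq r$ and $1\leq j\leq N-1$, such that $F=\sum_{i,j}F_{ij}$ and
\[
\sum_{i=1}^rF_{i1}\boxplus\cdots\boxplus F_{i,N-1}
\]
is convex and piecewise linear.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the set of profiles of width at most $1$ with Lipschitz constant at most $\kappa/4$. It is a compact convex subset of $C([0,1])$. We will construct a continuous map $\Theta:\mathcal R\to\mathcal R$. Set $n=m^3$.

\medskip\noindent
\textit{Step 1: Cutting into pieces of nearly constant size.}
Given $H\in\mathcal R$, let
\[
\nu=\mu_F-\mu_H-\tfrac\kappa4\Leb.
\]
This measure has mass at most $1$ and satisfies $\nu\geq\frac\kappa2\Leb$. For $1\leq j\leq n$, let $I_j=(\frac{j-1}n,\frac jn]$ and $M_j=\nu(I_j)$. Thus $\kappa/(2n)\leq M_j\leq1$. Define the quantile function
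\[
q_j(u)=\min\big\{x\in\overline{I_j}:\nu\big((\tfrac{j-1}n,x]\big)\geq M_ju\big\},\qquad 0\leq u\leq1.
\]
Then $\nu|_{I_j}=M_j(q_j)_*\Leb$, and $q_j$ is nondecreasing and positive on $(0,1]$. The lower bound on $\nu$ shows that $q_j$ has Lipschitz constant at most $2M_j/\kappa\leq2/\kappa$. For $1\leq l\leq n$, put
\[
q_{jl}(u)=q_j\Big(\frac{l-1+u}n\Big).
\]
This function takes values in $\overline{I_j}$ and has Lipschitz constant at most $2/(\kappa n)$. We have
\begin{equation}\label{eq:cut}
F-H-\tfrac\kappa4\Delta_1=\sum_{j,l}\,[M_j/n,\ q_{jl}].
\end{equation}

\medskip\noindent
\textit{Step 2: The number of items in each bin.}
We choose sets $J_j$ and integers $k_{jd}$, $d\in J_j$, which do not depend on $H$:
\[
\begin{array}{lll}
J_j=\{1\},&k_{j1}=m,&\text{if }j\leq m^2,\\[2pt]
J_j=\{1,\dots,m\},&k_{jd}=\lfloor dn/j\rfloor,&\text{if }j>m^2.
\end{array}
\]
They satisfy
\begin{equation}\label{eq:k}
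1\leq k_{jd}\leq m^2,\qquad d-2\leq k_{jd}\,x\leq d\ \text{ for }x\in\overline{I_j},\qquad \sum_{d\in J_j}k_{jd}\geq\frac m2\,|J_j|.
\end{equation}
For $j\leq m^2$ this is immediate. For $j>m^2$ we have $d\leq k_{jd}\leq dm$, which gives the first and third assertions. For the second, note that $k_{jd}\,j/n\leq d$ and
\[
k_{jd}\,\frac{j-1}n\geq\Big(\frac{dn}j-1\Big)\frac{j-1}n\geq d-\frac dj-1\geq d-2.
\]
Set
\[
t_j=\frac{M_j}{n\sum_{d\in J_j}k_{jd}}.
\]
Here and below, sums over $(j,l,d)$ run over $1\leq j,l\leq n$ and $d\in J_j$. By \eqref{eq:k},
\begin{equation}\label{eq:mass}
\sum_{j,l,d}t_j=\sum_j\frac{M_j|J_j|}{\sum_dk_{jd}}\leq\frac2m.
\end{equation}

\medskip\noindent
\textit{Step 3: Completing the bins.}
Define
\[
p_{jld}(u)=\tfrac13\big(d+u-k_{jd}\,q_{jl}(u)\big),\qquad 0\leq u\leq1.
\]
By \eqref{eq:k}, we have $u/3\leq p_{jld}(u)\leq1$. The function $k_{jd}q_{jl}$ has Lipschitz constant at most $2m^2/(\kappa n)\leq\frac12$. Hence
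\begin{equation}\label{eq:slope}
p_{jld}(u')-p_{jld}(u)\geq\tfrac16(u'-u)\qquad\text{for }u<u'.
\end{equation}
It follows that $[t_j,p_{jld}]$ is a profile of width at most $1$ with Lipschitz constant at most $6t_j$. Set
\[
\Theta(H)=3\sum_{j,l,d}\,[t_j,p_{jld}].
\]
By \eqref{eq:mass}, its Lipschitz constant is at most $36/m\leq\kappa/4$. Thus $\Theta(H)\in\mathcal R$.

\medskip\noindent
\textit{Step 4: The fixed point.}
The distribution function of $\nu|_{I_j}$ depends continuously on $H$ in the uniform norm, and it increases at rate at least $\kappa/2$. Therefore $M_j$, $t_j$, $q_j$ and $p_{jld}$ depend continuously on $H$, the last two in the uniform norm. By \eqref{eq:slope}, so does $[t_j,p_{jld}]$. Hence $\Theta$ is continuous, and Schauder's theorem provides $H\in\mathcal R$ with $\Theta(H)=H$. For this $H$, equation \eqref{eq:cut} becomes
\begin{equation}\label{eq:decomp}
F=\tfrac\kappa4\Delta_1+\sum_{j,l,d}\Big(k_{jd}\,[t_j,q_{jl}]+3\,[t_j,p_{jld}]\Big).
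\end{equation}

\medskip\noindent
\textit{Step 5: The horizontal sums.}
We group the summands of \eqref{eq:decomp}. One group consists of $\frac\kappa4\Delta_1$ alone. The group with index $(j,l,d)$ consists of $k_{jd}$ copies of $[t_j,q_{jl}]$ and three copies of $[t_j,p_{jld}]$. There are at most $n^2m+1=r$ groups, each with at most $m^2+3=N-1$ members. We add zero profiles to reach these numbers.

By \eqref{eq:quantile}, the horizontal sum of the group $(j,l,d)$ is $[t_j,\,u\mapsto d+u]$. Its measure is $t_j\Leb_{[d,d+1]}$. The measure of the sum of all the horizontal sums therefore has density
\[
\frac\kappa4\ \text{ on }(0,1),\qquad n\sum_{j}t_j\ \text{ on }(1,2),\qquad n\sum_{j>m^2}t_j\ \text{ on }(2,m+1),
\]
and it vanishes beyond $m+1$. By \eqref{eq:mass}, the second value is at most $2/m\leq\kappa/4$. The density is thus a nonincreasing step function, so the corresponding profile is convex and piecewise linear.
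\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:concave} and \ref{thm:folding}}\label{sec:proofs}

We prove the theorems in reverse order, since each one is used for the one before it.

\begin{proof}[Proof of Theorem~\ref{thm:folding}]
The volumes agree, because areas are additive under $\boxplus$ and $\int\Delta_N=N^2\int\Delta_1$. Since $\lambda^{-1}X_F$ is a compact subset of $U_F$ for $\lambda>1$, it suffices to embed every compact set $K\subset U_F$ into $\lambda U_T$ for every $\lambda>1$. Fix $K$ and $\lambda$, and choose $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
3(3r+1)\varepsilon<\lambda-1.
\end{equation}

\medskip\noindent
\textit{Step 1: Reduction to a staircase.}
By right-continuity, $U_F$ is the union of the open polydisks $D(x)\times D(F(x))$, $0<x<1$. Finitely many of them, with parameters $x_1<\cdots<x_p$, cover $K$. They still cover $K$ after all the areas are multiplied by a factor slightly less than $1$. We obtain closed round disks
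\[
D_1\subset\cdots\subset D_p,\qquad D_1'\supset\cdots\supset D_p',
\]
with $\area(D_l)<x_l$ and $\area(D'_l)<F(x_l)$, such that $K$ lies in the open set
\[
W=\bigcup_l\inte D_l\times\inte D_l'.
\]
Choose $\iota_0$ as in Section~\ref{sec:spiral}; this is possible because the annulus there has area $1$. For each $i$, apply Proposition~\ref{prop:spiral} to $F_{i1},\dots,F_{i,N-1}$, with the same $\iota_0$. Denote the resulting objects by $h_i$, $R_{il}$ and $\phi_i$.

\medskip\noindent
\textit{Step 2: Joining the spirals.}
Choose $L>0$ such that $s_0:=\pi L^2$ exceeds $\sup h_i$ for all $i$. Identify the second factor $\C$ with $\R^2$, and let $w_i=(0,3iL)$. The disks $w_i+D(s_0)$ have disjoint closures. On the $i$-th disk we use the coordinates $(s,t)$ centered at $w_i$.

For small $\delta>0$, let $Z$ be the comb formed by the teeth
\[
w_i+[-\delta,2L]\times[-\delta,\delta],\qquad 1\leq i\leq r,
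\]
and the spine $[2L-\delta,2L]\times[3L-\delta,3rL+\delta]$. Take $\delta$ so small that $\area(Z)<\varepsilon$ and $[-\delta,\delta]^2\subset D(2\varepsilon)$. Let
\[
Z'=\inte Z\setminus\bigcup_i\big(w_i+\overline{D(2\varepsilon)}\big).
\]
This set is open and connected. Its intersection $O_i$ with $w_i+D(s_0)$ lies in $\{|t|<\frac14,\ s>2\varepsilon\}$, and it meets $\{s<3\varepsilon\}$.

Take $r$ copies $S_i$ of $S\cap\{s<s_0\}$. Glue $S_i$ to $Z'$ along $O_i$, using the coordinates $(s,t)$ with $|t|<\frac14$. The frontier of $O_i$ in $Z'$ lies on the circle $s=s_0$, which has no counterpart in $S_i$. Hence the result is a Hausdorff surface $\Sigma$ with an area form. Set
\[
R_l=Z'\cup\bigcup_iR_{il}\subset\Sigma,
\]
where $R_{il}$ is regarded as a subset of $S_i$. These open sets decrease with $l$. By Proposition~\ref{prop:spiral}(iv) they are connected, and by (i),
\[
\area(R_l)>rN^2(1-x_l)+\sum_{i,j}F_{ij}(x_l)=F(x_l).
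\]
Lemma~\ref{lem:nested} therefore gives a symplectic embedding $\psi:D_1'\to\Sigma$ with $\psi(D_l')\subset R_l$ for every $l$.

\medskip\noindent
\textit{Step 3: The embedding into a fibered set.}
Define
\[
\phi:\bigcup_l\inte D_l\times R_l\longrightarrow D(N)\times\C
\]
as follows. Over $R_{il}$ it is $\phi_i$, followed by the map $(z,s,t)\mapsto(z,w_i+\sqrt{s/\pi}\,e(t))$. This makes sense by Proposition~\ref{prop:spiral}(ii). Over $Z'$ it is $\iota_0\times\mathrm{id}$. By (iii), the two definitions agree on the overlaps, and over all of $O_i$ the map $\phi$ is given by $\phi_i$.

Thus the part lying over $S_i$ is mapped injectively into $D(N)\times(w_i+D(s_0))$. These sets are pairwise disjoint. The remaining part is mapped injectively into their complement. Hence $\phi$ is a symplectic embedding.

For $0\leq x<N$, let
\[
P(x)=Z\cup\bigcup_i\big\{w_i+\sqrt{s/\pi}\,e(t):0\leq s\leq h_i(x,t)\big\}.
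\]
By (ii), the map $\phi\circ(\mathrm{id}\times\psi)$ embeds $W$ into
\[
Y=\{(z_1,z_2):z_1\in D(N),\ z_2\in P(\pi|z_1|^2)\}.
\]

\medskip\noindent
\textit{Step 4: Straightening the fibers.}
The sets $P(x)$ are compact and decrease with $x$. The union of the $i$-th set in the definition of $P(x)$ with the $i$-th tooth is star-shaped about $w_i$. These $r$ star-shaped sets are disjoint, and each meets the spine only in the end of its tooth. So $P(x)$ is connected and has connected complement. Integrating \eqref{eq:h} over $t$ gives
\[
\area P(x)\leq\varepsilon+\sum_i\big(3\varepsilon+N-x+G_i(x)\big)=T(x)+(3r+1)\varepsilon.
\]
Apply Lemma~\ref{lem:fibers} in the second factor. By \eqref{eq:eps}, it embeds $Y$ into
\[
\{\pi|z_1|^2<N,\ \pi|z_2|^2<T(\pi|z_1|^2)+\lambda-1\}.
\]
This set is contained in $\lambda U_T$, since for $x<N$ we have
\[
\lambda T(x/\lambda)\geq\sum_iG_i(x)+r(\lambda N-x)\geq T(x)+\lambda-1.\qedhere
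\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
After rescaling we may assume that $a=1$. Let $m=\lceil288/\kappa\rceil$, so that $m\leq289/\kappa$ and $b\geq m^{12}$. Set $r=m^7+1$ and $N=m^2+4$. Then
\[
rN^2\leq2m^{11}\leq\tfrac12\kappa b,\qquad N\leq(300/\kappa)^2.
\]
Hence $\widetilde F=b^{-1}(F-rN^2\Delta_1)$ is a profile of width $1$ and height at most $1$, with $\mu_{\widetilde F}\geq\frac\kappa2\Leb$. Apply Proposition~\ref{prop:packing} to $\widetilde F$, with $\kappa/2$ in place of $\kappa$, and multiply the resulting profiles by $b$. We obtain
\[
F=\sum_{i,j}F_{ij}+rN^2\Delta_1,
\]
where the sum of the profiles $G_i=F_{i1}\boxplus\cdots\boxplus F_{i,N-1}$ is convex and piecewise linear. The profile $T=\sum_iG_i+r\Delta_N$ is then convex and piecewise linear, and it has width $N$. This gives (ii). Items (i) and (iii) follow from Theorem~\ref{thm:folding}.
\end{proof}

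\begin{proof}[Proof of Theorem~\ref{thm:main}]
The volume inequality is clearly necessary. For the converse, fix a convex toric domain $X_0$ which fully fills $M$. If $M$ is a convex toric domain, take $X_0=M$. Otherwise take an ellipsoid from Theorem~\ref{thm:Edt}. Let $\alpha\leq\beta$ be the intercepts of $X_0$, and set
\[
\delta_0=\frac{\alpha^2}{6\beta\sqrt{\vol(X_0)}},\qquad C(M)=\max\{300^{12},\ 3\cdot300^4\,\delta_0^{-2}\}.
\]
The number $\delta_0$ does not change when $X_0$ is rescaled. For the ball, $\delta_0=\sqrt2/6$, and so $C(M)=300^{12}$.

Suppose that $b/a\geq C(M)\kappa^{-12}$ and $\vol(X_F)<\vol(M)$. Choose a rescaling $X_\Omega$ of $X_0$ with
\[
\vol(X_F)<\vol(X_\Omega)<\vol(M).
\]
It embeds symplectically into $\inte M$. Let $T$ be the profile given by Theorem~\ref{thm:concave}. Since $F$ is $\kappa$-twisted, $\vol(X_F)\geq\kappa ab/2$. The choice of $C(M)$ gives $b/a>2\cdot300^4\kappa^{-5}\delta_0^{-2}$. Therefore the width of $T$ is at most
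\[
(300/\kappa)^2a<\delta_0\sqrt{\kappa ab/2}<\delta_0\sqrt{\vol(X_\Omega)}.
\]
The last number is the constant $\delta$ of Lemma~\ref{lem:thin} for $X_\Omega$. Also $\vol(X_T)=\vol(X_F)<\vol(X_\Omega)$. Both strict inequalities persist for $\lambda X_T$ when $\lambda>1$ is close to $1$. Theorem~\ref{thm:concave} and Lemma~\ref{lem:thin} now give symplectic embeddings
\[
X_F\longrightarrow\lambda U_T\longrightarrow\inte X_\Omega\longrightarrow\inte M.\qedhere
\]
\end{proof}

\end{document}
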